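# SUBSCALAR OPERATORS WITH SUBSCALAR ADJOINTS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We construct an operator $T$ on a separable Hilbert space that is similar both to a restriction and to a quotient of a generalized scalar operator, but is not generalized scalar. Thus Bishop's property $(\beta)_{\mathcal E}$ for an operator and its adjoint does not imply a smooth functional calculus. This answers a question of Eschmeier and Putinar. The commutant of $T$ embeds in $H^\infty$, so $T$ is not even super-decomposable. We also give a subscalar operator whose sheaf model is Banach coherent but not cohesive, which answers a question of Lempert and Patyi.

MSC 2020: 47B40, (47A11, 32C35, 46E35)

Key words: generalized scalar operators, subscalar operators, decomposable operators, Banach coherent sheaves.

## 1. INTRODUCTION.

Around 1960 Foiaş introduced two extensions of the class of normal operators to Banach spaces; see [CF]. Let $\mathcal E=C^\infty(\mathbb C)$. An operator $T\in L(X)$ is *generalized scalar* if there is a continuous unital algebra homomorphism $\Phi:\mathcal E\to L(X)$ with $\Phi(z)=T$. It is *decomposable* if for each open covering $\{U_1,U_2\}$ of $\mathbb C$ there are closed invariant subspaces $X_1,X_2$ with $X=X_1+X_2$ and $\sigma(T|X_i)\subset U_i$. Every generalized scalar operator is decomposable.

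Neither class is stable under restrictions to closed invariant subspaces, or under quotients by them. The larger class, however, can be recovered from these two operations.

**Theorem 1.1.** (See Albrecht–Eschmeier [AE], and [LN, Chs. 1–2].) *An operator is decomposable if and only if it is similar both to a restriction and to a quotient of a decomposable operator.*

An operator similar to a restriction of a generalized scalar operator is called *subscalar*. Putinar [P1] showed that hyponormal operators are subscalar. Eschmeier and Putinar [EP1] proved that $T$ is subscalar if and only if it has property $(\beta)_{\mathcal E}$, i.e., $z-T$ is injective with closed range on $C^\infty(\mathbb C,X)$. They studied the dual class of quotients in [EP2].

Their work raises the question whether Theorem 1.1 holds with "generalized scalar" in place of "decomposable." In particular, is $T$ generalized scalar if $T$ and its adjoint are subscalar? See [EP2], [EP3, Ch. 6], and [LN, Ch. 6]. To our knowledge this has remained open. We show that the answer is no, even in a Hilbert space.

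Following [LN], call $T$ *super-decomposable* if for each open covering $\{U_1,U_2\}$ of $\mathbb C$ there are operators $R_1,R_2$ commuting with $T$ such that $R_1+R_2=I$ and $\sigma(T|\overline{R_iX})\subset U_i$. Write $D$ for the open unit disc.

**Theorem 1.2.** *There is an operator $T$ on a separable Hilbert space $Y$, with $\sigma(T)=\overline D$, that has the following properties.*

(a) *$T$ is similar both to a restriction and to a quotient of a generalized scalar operator on a Hilbert space. Hence $T$ and $T^*$ are subscalar, and $T$ is decomposable.*

(b) *The commutant of $T$ is isomorphic, as an algebra, to a subalgebra of $H^\infty(D)$. In particular, it has no zero divisors.*

(c) *If $S\in L(X)$ is generalized scalar, and $B_1\in L(Y,X)$, $B_2\in L(X,Y)$ satisfy $B_1T=SB_1$, $B_2S=TB_2$, then $B_2B_1=0$. Hence $T$ is not generalized scalar, is not a direct summand of a generalized scalar operator, and is not quasisimilar to one.*

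(d) *$T$ is not super-decomposable.*

The closest earlier examples known to us are those of Albrecht [A] and, in a Hilbert space, Eschmeier [E]. They are decomposable but not strongly decomposable, and so have no smooth functional calculus. The point of Theorem 1.2 is that the calculus can be absent in the presence of (a).

In a Banach space one may be unable to split the identity even into operators that need not commute with $T$. Let $Q$ be a Banach space with a closed uncomplemented subspace $N$, e.g., $c_0\subset\ell_\infty$. Let $\kappa:Q\to P=Q/N$ be the quotient map, and $A(D,N)$ the $N$-valued disc algebra.

**Theorem 1.3.** *Let $T$ be induced by multiplication by $z$ on $Y=C(\overline D,Q)/A(D,N)$.*

(a) *$T$ is similar both to a restriction and to a quotient of a generalized scalar operator.*

(b) *The operator $L_T:R\mapsto TR$ on $L(Y)$ is not decomposable.*

The same obstruction settles a question about sheaves. Lempert and Patyi ask in [LP, 5.1] whether the Banach coherent analytic Fréchet sheaves of Leiterer [Lt] are cohesive. The relevant definitions are recalled in §7.

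**Theorem 1.4.** *Let $Y=\{g\in C(\partial D,Q):\kappa g\text{ extends to a member of }A(D,P)\}$, and let $T$ be multiplication by $z$ on $Y$. The cokernel of $\zeta-T:\mathcal O^Y\to\mathcal O^Y$ is a Banach coherent analytic Fréchet sheaf over $\mathbb C$ that is not cohesive.*

The use of $\bar\partial$-estimates to produce scalar extensions is due to Putinar [P1]. The norms in §3 come from the $K$-method of real interpolation [BL], and §7 uses Carleman's device for recovering a holomorphic function from its values on a boundary arc.

## 2. QUOTIENTS BY HOLOMORPHIC FUNCTIONS.

This section gives a general source of operators that are both restrictions and quotients of generalized scalar operators.

By an *$\mathcal E$-module* we mean a Banach space $Z$ with a continuous unital homomorphism $\mathcal E\to L(Z)$. The function $z$ acts on it as a generalized scalar operator. The quotient of an $\mathcal E$-module by a closed submodule is an $\mathcal E$-module.

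Let $N$ be any Banach space, and $G$ a Banach space continuously contained in $C(\overline D,N)$. Call $G$ *admissible* if it is an $\mathcal E$-module under pointwise multiplication, and there is a constant $C$ such that for every $\theta\in G$ some $\psi\in G$ satisfies
$$\bar\partial\psi=\theta\ \text{ in }D,\qquad \|\psi\|_G\le C\|\theta\|_G. \tag{2.1}$$
Here $\bar\partial=\partial/\partial\bar z$ is taken in the sense of distributions. Let $G_0$ be the closed subspace of the members of $G$ that are holomorphic in $D$.

Let $H^k=W^{k,2}(D)$ be the Sobolev space with its usual norm $\|\cdot\|_k$. We use the following standard facts; see [AF].

- The inclusions $H^2\subset C(\overline D)$ and $H^3\subset C^1(\overline D)$ are bounded.
- The inclusion $H^3\subset H^2$ is compact.
- There is a single linear extension operator that is bounded from $H^k$ to $H^k(\mathbb C)$ for $k=2,3,4$. We may take its values to be supported in $2D$.

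**Proposition 2.1.** *The spaces $H^3$ and $C(\overline D,N)$ are admissible.*

*Proof.* Both are $\mathcal E$-modules. Extend $\theta$ to $\mathbb C$, by the extension operator in the first case and by zero in the second. Let $\psi$ be the restriction to $\overline D$ of the convolution of this extension with $1/(\pi z)$. Only the values of the kernel on $3D$ enter, and the kernel is integrable there. This gives (2.1), and proves Proposition 2.1.

**Proposition 2.2.** *Let $G$ be admissible, $Z$ an $\mathcal E$-module, and $\rho:G\to Z$ an $\mathcal E$-linear map that is bounded and bounded below. Let $T$ be the operator induced by $z$ on $Y=Z/\rho G_0$. Then $T$ is a quotient of a generalized scalar operator, and is subscalar. If $Z$ is a Hilbert space, then both generalized scalar operators can be taken on Hilbert spaces.*

*Proof.* The subspace $\rho G_0$ is closed and invariant under $z$, so $T$ is a quotient of the operator $z$ on $Z$.

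Let $\mathcal E$ act on $Z\oplus Z$ by
$$\varphi\cdot(f,g)=\big(\varphi f,\ \varphi g+(\bar\partial\varphi)f\big). \tag{2.2}$$
By the Leibniz rule this is an $\mathcal E$-module structure, and $z\cdot(f,g)=(zf,zg)$. Put
$$M=\{(\rho\eta,\rho\theta):\ \eta,\theta\in G,\ \bar\partial\eta=\theta\text{ in }D\}.$$
This subspace is closed, since $\rho$ is bounded below and convergence in $G$ is uniform. It is a submodule for (2.2), since $\bar\partial(\varphi\eta)=\varphi\theta+(\bar\partial\varphi)\eta$. Thus $\tilde Y=(Z\oplus Z)/M$ is an $\mathcal E$-module, and it is a Hilbert space if $Z$ is.

Define $J:Y\to\tilde Y$ by $J[f]=[(f,0)]$. As $(\rho h,0)\in M$ for $h\in G_0$, the map $J$ is well defined and bounded. It satisfies $JT=zJ$.

It remains to show that $J$ is bounded below. Let $f\in Z$ and $(\rho\eta,\rho\theta)\in M$. Choose $\psi$ for $\theta$ as in (2.1). By Weyl's lemma $\eta-\psi\in G_0$, so
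$$\|[f]\|_Y\le\|f-\rho\eta\|+\|\rho\psi\|\le\|f-\rho\eta\|+C'\|\rho\theta\|.$$
Taking the infimum over $M$ gives $\|[f]\|_Y\le C''\|J[f]\|$. This proves Proposition 2.2.

## 3. SAMPLING OF SOBOLEV FUNCTIONS.

Our next aim is to embed $H^3$ in a Hilbert $\mathcal E$-module in which $z$ has simple eigenvalues and the eigenvectors span a dense subspace.

For $n\ge1$ and $\eta\in H^2$ let
$$|\eta|_n^2=\inf\big\{2^n\|\eta_0\|_2^2+2^{-n}\|\eta_1\|_4^2:\ \eta=\eta_0+\eta_1,\ \eta_0\in H^2,\ \eta_1\in H^4\big\}.$$
This is a quotient of a Hilbert norm on $H^2\oplus H^4$. So it is a Hilbert norm on $H^2$, equivalent to $\|\cdot\|_2$.

**Proposition 3.1.** *There are constants $0<c_1<C$, independent of $n$, with the following properties.*

(a) *$|\varphi\eta|_n\le C\|\varphi\|_{C^4(\overline D)}|\eta|_n$ for $\varphi\in\mathcal E$ and $\eta\in H^2$.*

(b) *$\sup_D|\eta|\le C2^{n/2}|\eta|_n$ for $\eta\in H^2$, and $|1|_n\le C2^{-n/2}$.*

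(c) *$c_1\|\eta\|_3\le\big(\sum_{n\ge1}|\eta|_n^2\big)^{1/2}\le C\|\eta\|_3$ for $\eta\in H^3$.*

*Proof.* (a) The corresponding estimate holds in $H^2$ and in $H^4$.

(b) If $\eta=\eta_0+\eta_1$, then $\sup|\eta|\le C(\|\eta_0\|_2+\|\eta_1\|_4)$, which gives the first estimate. For the second take $\eta_0=0$ and $\eta_1=1$.

(c) Define the same norms with $\mathbb C$ in place of $D$. By restriction and extension, $|\eta|_n$ is comparable to the corresponding norm of the extension $u$ of $\eta$, uniformly in $n$. It therefore suffices to prove (c) in the plane.

There we may take $\|u\|_k^2=\int w^k|\hat u|^2$, where $w=1+|\xi|^2$. Minimizing separately at each frequency gives
$$|u|_n^2=\int\frac{w^3}{2^{-n}w+2^nw^{-1}}\,|\hat u|^2 .$$
For $w\ge1$ the sum $\sum_{n\ge1}(2^{-n}w+2^nw^{-1})^{-1}$ is at most $4$, by comparison with two geometric series. It is at least $1/3$, as the term with $w<2^n\le2w$ shows. This proves Proposition 3.1.

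For a finite set $B\subset D$ and a function $f:B\to\mathbb C$ put
$$|f|_{n,B}=\inf\{|\eta|_n:\ \eta\in H^2,\ \eta|B=f\}.$$
This is again a Hilbert norm.

**Proposition 3.2.** *There are pairwise disjoint finite sets $\Lambda_n\subset D$, $n\ge1$, and numbers $M_n\ge n+1$, $n\ge0$, such that the following hold for all $n\ge1$.*

(a) *$\big|\,\eta|\Lambda_n\big|_{n,\Lambda_n}\ge|\eta|_n-c_12^{-n}\|\eta\|_3$ for $\eta\in H^3$.*

(b) *Every point of $D$ is within distance $1/M_{n-1}$ of $\Lambda_n$.*

(c) *If $|f|\le1$ on $\Lambda_1\cup\dots\cup\Lambda_n$, then $\sum_{j=1}^n\big|\,f|\Lambda_j\big|_{j,\Lambda_j}^2\le M_n^2$.*

*Proof.* Put $M_0=1$, and suppose that the sets and numbers with index less than $n$ have been chosen. Take an increasing sequence of finite sets $B_k\subset D$ with dense union, all disjoint from $\Lambda_1,\dots,\Lambda_{n-1}$.

In the Hilbert space $(H^2,|\cdot|_n)$ let $\Pi_k$ be the orthogonal projection whose kernel consists of the functions vanishing on $B_k$. Then $\big|\,\eta|B_k\big|_{n,B_k}=|\Pi_k\eta|_n$. The kernels decrease, and their intersection is zero since the members of $H^2$ are continuous. Hence $\Pi_k\to I$ strongly. The convergence is uniform on the unit ball of $H^3$, which is relatively compact in $H^2$.

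So (a) and (b) hold for $\Lambda_n=B_k$ with $k$ large. Then (c) holds for a large enough $M_n$, because it concerns a bounded set in a finite dimensional space. This proves Proposition 3.2.

Let $\Lambda=\bigcup_n\Lambda_n$, a countable dense subset of $D$. Let $Z$ be the separable Hilbert space of all $f:\Lambda\to\mathbb C$ with
$$\|f\|_Z^2=\sum_{n\ge1}\big|\,f|\Lambda_n\big|_{n,\Lambda_n}^2<\infty .$$
The finitely supported functions are dense in $Z$. For $\eta\in H^3$ put $\rho\eta=\eta|\Lambda$.

**Proposition 3.3.** (a) *$Z$ is an $\mathcal E$-module under pointwise multiplication.*

(b) *The map $\rho:H^3\to Z$ is $\mathcal E$-linear, bounded, and bounded below.*

(c) *$|f(a)|\le C2^{n/2}\|f\|_Z$ for $f\in Z$ and $a\in\Lambda_n$.*

*Proof.* Parts (a) and (c) follow from Proposition 3.1(a) and (b) on passing to the quotient norms. In (b), the upper bound follows from Proposition 3.1(c). For the lower bound, Propositions 3.1(c) and 3.2(a), with the triangle inequality in $\ell_2$, give
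$$\|\rho\eta\|_Z\ge c_1\|\eta\|_3-c_1\Big(\sum_{n\ge1}4^{-n}\Big)^{1/2}\|\eta\|_3=c_1(1-3^{-1/2})\|\eta\|_3 .$$
This proves Proposition 3.3.

## 4. THE COMMUTANT.

We now define the operator of Theorem 1.2 and study the operators that commute with it.

Let $Z$ and $\rho$ be as in §3, and put
$$G_0=H^3\cap\mathcal O(D),\qquad Y=Z/\rho G_0,\qquad T[f]=[zf]. \tag{4.1}$$
For $a\in\Lambda$ let $y_a\in Y$ be the class of the indicator function of $\{a\}$. The $y_a$ span a dense subspace of $Y$.

**Proposition 4.1.** *For $a\in\Lambda$ we have $y_a\ne0$ and $\operatorname{Ker}(T-a)=\mathbb Cy_a$.*

*Proof.* A continuous function that vanishes on the dense set $\Lambda\setminus\{a\}$ vanishes at $a$ too. Hence $y_a\neq0$. Clearly $Ty_a=ay_a$.

Conversely, suppose that $(T-a)[f]=0$. Then $(z-a)f=\rho h$ for some $h\in G_0$, and evaluation at $a$ gives $h(a)=0$. The function $k=h/(z-a)$ is holomorphic in $D$, and of class $H^3$ away from $a$, so $k\in G_0$. As $f-\rho k$ is supported in $\{a\}$, the class $[f]$ is a multiple of $y_a$. This proves Proposition 4.1.

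**Proposition 4.2.** *If $R\in L(Y)$ commutes with $T$, then there is a unique $h_R\in H^\infty(D)$ with $Ry_a=h_R(a)y_a$ for all $a\in\Lambda$. The map $R\mapsto h_R$ is an injective unital algebra homomorphism.*

*Proof.* By Proposition 4.1 there is a function $c:\Lambda\to\mathbb C$ with $Ry_a=c(a)y_a$, and $|c|\le\|R\|$. In what follows the constants $C$ may depend on $R$, but not on $m$ or $n$.

Let $e_m$ be the indicator function of $\Lambda_1\cup\dots\cup\Lambda_m$. The constant $1$ belongs to $G_0$, so Proposition 3.1(b) gives
$$\|[e_m]\|_Y\le\|e_m-\rho1\|_Z\le\Big(\sum_{n>m}|1|_n^2\Big)^{1/2}\le C2^{-m/2}.$$
As $e_m$ has finite support, $R[e_m]=[ce_m]$. Hence there is an $h_m\in G_0$ with
$$\|ce_m-\rho h_m\|_Z\le C2^{-m/2}. \tag{4.2}$$
By Proposition 3.3(c),
$$|c(a)e_m(a)-h_m(a)|\le C2^{(n-m)/2},\qquad a\in\Lambda_n. \tag{4.3}$$
Fixing $a$ and letting $m\to\infty$, we see that $h_m\to c$ pointwise on $\Lambda$.

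We claim that the $h_m$ are uniformly bounded on $D$. Since $e_m=0$ on $\Lambda_{m+1}$, estimate (4.3) gives $|h_m|\le C$ on $\Lambda_{m+1}$. By Proposition 3.3(b), estimate (4.2), and Proposition 3.2(c),
$$\|h_m\|_{C^1(\overline D)}\le C\|h_m\|_3\le C(\|ce_m\|_Z+1)\le CM_m .$$
Every point of $D$ is within $1/M_m$ of $\Lambda_{m+1}$ by Proposition 3.2(b). The claim follows from the mean value inequality.

By Montel's theorem a subsequence of $h_m$ converges to some $h_R\in H^\infty(D)$, and $h_R|\Lambda=c$. The density of $\Lambda$ makes $h_R$ unique, and uniqueness shows that $R\mapsto h_R$ is a unital homomorphism. It is injective because the $y_a$ have dense span. This proves Proposition 4.2.

## 5. THE PROOF OF THEOREM 1.2.

Let $Y$ and $T$ be as in (4.1). By Proposition 4.1, $\sigma(T)$ contains $\Lambda$, and hence $\overline D$. If $|\zeta|>1$, then multiplication by $1/(z-\zeta)$ is bounded on $Z$ and preserves $\rho G_0$, so it induces an inverse of $T-\zeta$. Thus $\sigma(T)=\overline D$.

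(a) By Propositions 2.1 and 3.3 we may apply Proposition 2.2 with $G=H^3$. This gives the first assertion.

The adjoint $T^*$ is a restriction of the adjoint of $z$ on $Z$. The latter is generalized scalar: if $\Phi$ is the calculus on $Z$, then $\varphi\mapsto\Phi(\tilde\varphi)^*$, with $\tilde\varphi(z)=\overline{\varphi(\bar z)}$, is a calculus for it. So $T^*$ is subscalar. Theorem 1.1 shows that $T$ is decomposable.

(b) This is Proposition 4.2.

(c) Let $\Phi$ be a calculus for $S$. Take $\varphi\in\mathcal E$ that vanishes on some open disc $\Delta\subset D$. The operator $R=B_2\Phi(\varphi)B_1$ commutes with $T$. For $a\in\Lambda\cap\Delta$ we can write $\varphi=(z-a)\psi$ with $\psi\in\mathcal E$, and then
$$Ry_a=B_2\Phi(\psi)B_1(T-a)y_a=0 .$$
So $h_R$ vanishes on $\Lambda\cap\Delta$. Hence $h_R=0$, and $R=0$.

The constant $1$ is a sum of two such functions $\varphi$, and therefore $B_2B_1=0$. If $T$ were generalized scalar, or a direct summand of such an operator, we could arrange that $B_2B_1=I$. A quasisimilarity would make $B_2B_1$ injective. Both are impossible, since $Y\ne0$.

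(d) Let $U_1=\{|z|<2/3\}$ and $U_2=\{|z|>1/3\}$. Suppose that $R_i$ commutes with $T$ and $\sigma(T|\overline{R_iY})\subset U_i$. If $a\in\Lambda$ and $h_{R_i}(a)\ne0$, then $y_a\in R_iY$, and so $a\in U_i$. Thus $h_{R_i}$ vanishes on $\Lambda\setminus U_i$. As $D\setminus U_i$ has interior points, $h_{R_i}=0$. Therefore $R_1=R_2=0$, and $R_1+R_2\neq I$.

This proves Theorem 1.2.

## 6. THE PROOF OF THEOREM 1.3.

(a) Apply Proposition 2.2 to the inclusion of $G=C(\overline D,N)$ in $Z=C(\overline D,Q)$.

(b) We show that if $L_T$ is decomposable, then $\kappa$ has a bounded linear right inverse. This is impossible, as $N$ is uncomplemented.

Choose $\chi\in C_c^\infty(D\setminus\{0\})$ with $\chi=1$ near the annulus $1/3\le|z|\le2/3$. Define bounded linear maps

- $\iota:P\to Y$, which sends $\kappa x$ to the class of the constant function $x$;
- $\alpha:Y\to C(\overline D,P)$, by $\alpha[f]=\kappa f$;
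- $\gamma:Y\to Q$, by $\gamma[f]=\frac1\pi\int_Df\,\bar\partial(\chi/z)\,dA$.

The map $\gamma$ is well defined because the integral vanishes for holomorphic $f$. Note that if $\zeta\in D$ and $y\in(T-\zeta)Y$, then $(\alpha y)(\zeta)=0$.

Suppose that $L_T$ is decomposable, and let $U_1,U_2$ be as in §5(d). Then $I=R_1+R_2$, where $R_i$ lies in an invariant subspace on which $L_T$ has spectrum in $U_i$. So $R_iY\subset(T-\zeta)Y$ for every $\zeta\notin U_i$.

For $p\in P$ consider the function
$$q=\alpha R_1\iota p=p-\alpha R_2\iota p .$$
By the preceding remarks $q=0$ for $2/3\le|z|<1$, and $q=p$ for $|z|\le1/3$. On the annulus in between we have $\bar\partial(\chi/z)=0$. Stokes' theorem now gives
$$\kappa\gamma R_1\iota p=\frac1\pi\int_Dq\,\bar\partial(\chi/z)\,dA=\frac p{2\pi i}\int_{|z|=1/3}\frac{dz}z=p .$$
Thus $\gamma R_1\iota$ is a right inverse of $\kappa$. This contradiction proves Theorem 1.3.

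## 7. THE PROOF OF THEOREM 1.4.

We first recall the notions involved, for sheaves over $\mathbb C$.

An *analytic Fréchet sheaf* is a sheaf of $\mathcal O$-modules whose spaces of sections are Fréchet spaces, with continuous restrictions and multiplication. An *AF-homomorphism* is an $\mathcal O$-linear homomorphism that is continuous on sections. For a Banach space $F$ let $\mathcal O^F$ be the sheaf of holomorphic $F$-valued functions. Following [Lt], an analytic Fréchet sheaf $\mathcal S$ is *Banach coherent* if locally, for every $n$, there is an exact sequence of AF-homomorphisms
$$\mathcal O^{F_n}\to\dots\to\mathcal O^{F_1}\to\mathcal S\to0 .$$

In [LP, 3.8] such a sheaf is given the analytic structure defined by the AF-homomorphisms. It is *cohesive* if it locally has a complete resolution [LP, 4.2, 5.1]. We need only the surjectivity required at the last step of such a resolution, which is the following property.

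**(L)** Each point has a neighborhood $V$ with an AF-homomorphism $\tau:\mathcal O^F|V\to\mathcal S|V$, where $F$ is a Banach space, such that the following holds. For every open $U\subset V$, every Banach space $E$, and every AF-homomorphism $\sigma:\mathcal O^E|U\to\mathcal S|U$, there is a holomorphic $\lambda:U\to L(E,F)$ with $\sigma=\tau\lambda$.

Let $Y,T$ be as in Theorem 1.4. Then $T$ is a restriction of the generalized scalar operator $z$ on $C(\partial D,Q)$. Hence it has Bishop's property $(\beta)$: for every open $U\subset\mathbb C$ the map $\zeta-T$ is injective with closed range on $\mathcal O(U,Y)$; see [LN, Ch. 1]. As $H^1(U,\mathcal O^Y)=0$ (see [Lt]), the cokernel sheaf $\mathcal S$ has the Fréchet spaces
$$\mathcal S(U)=\mathcal O(U,Y)/(\zeta-T)\mathcal O(U,Y)$$
as its spaces of sections. This is Putinar's sheaf model of $T$ [P2]. The exact sequence $0\to\mathcal O^Y\to\mathcal O^Y\to\mathcal S\to0$ shows that $\mathcal S$ is Banach coherent.

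For $g\in Y$ let $\tilde g\in A(D,P)$ be the extension of $\kappa g$. For $s=[h]\in\mathcal S(U)$ define
$$q_s(\zeta)=\widetilde{h(\zeta)}(\zeta)\in P\quad(\zeta\in U\cap\overline D),\qquad g_s(\zeta)=h(\zeta)(\zeta)\in Q\quad(\zeta\in U\cap\partial D).$$
Both expressions vanish for $h\in(\zeta-T)\mathcal O(U,Y)$, and both have norm at most $\|h(\zeta)\|$. So they are well defined and $\mathcal O$-linear in $s$, and depend continuously on $s$, uniformly on compact sets.

The functions $q_s$ and $g_s$ are continuous, and $q_s$ is holomorphic in $U\cap D$. On $U\cap\partial D$ we have $\kappa g_s=q_s$.

**Proposition 7.1.** *Over $D$ the map $s\mapsto q_s$ is an isomorphism $\mathcal S\to\mathcal O^P$, and its inverse $\sigma$ is an AF-homomorphism.*

*Proof.* Let $U\subset D$ be open, and suppose that $s=[h]$ has $q_s=0$. The formula
$$k(\zeta)(z)=h(\zeta)(z)/(\zeta-z)$$
defines a holomorphic map $k:U\to C(\partial D,Q)$. Its values lie in $Y$, because $\widetilde{h(\zeta)}$ vanishes at $\zeta$. Thus $h=(\zeta-T)k$, and $s=0$.

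Given a convergent power series with coefficients in $P$, lift each coefficient to $Q$ with at most twice its norm. Regarding the lifts as constant members of $Y$, we see that the map is surjective on germs. So it is an isomorphism of sheaves. Its inverse is continuous on sections by the open mapping theorem. This proves Proposition 7.1.

*Proof of Theorem 1.4.* Suppose that (L) holds in a neighborhood $V$ of the point $1$. Choose $0<r<1$ so that the closure of $V'=\{|z-1|<r\}$ lies in $V$, and let $\Omega=V'\cap D$.

The boundary of $\Omega$ consists of an arc $\Gamma\subset\partial D$ and an arc $\Gamma'\subset\partial V'$. On $\Gamma'$ we have $\operatorname{Re}z\le1-r^2/2$. Fix a real $w$ with $1-r^2/2<w<1$. Then $w\in\Omega$.

Apply (L) to $\sigma$ over $V\cap D$, and let $\lambda$ be the resulting function. For $p\in P$ let $s(p)\in\mathcal S(V)$ be the image under $\tau$ of the constant section $\lambda(w)p$. Then $s:P\to\mathcal S(V)$ is linear and continuous.

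On $V\cap D$ the function $\lambda(\zeta)p-\lambda(w)p$ is divisible by $\zeta-w$. Hence so is $\sigma(p)-s(p)$, and therefore
$$q_{s(p)}(w)=q_{\sigma(p)}(w)=p .$$
Define $K_n\in L(P,Q)$ by
$$K_np=\frac1{2\pi i}\int_\Gamma\frac{e^{n(z-w)}}{z-w}\,g_{s(p)}(z)\,dz .$$
The Cauchy formula on $\Omega$, applied to $e^{n(z-w)}q_{s(p)}(z)$, gives
$$p-\kappa K_np=\frac1{2\pi i}\int_{\Gamma'}\frac{e^{n(z-w)}}{z-w}\,q_{s(p)}(z)\,dz .$$
The right hand side has norm at most $Ce^{-n\delta}\|p\|$, where $\delta=w-1+r^2/2>0$.

So $\kappa K_n$ is invertible for large $n$, and $K_n(\kappa K_n)^{-1}$ is a bounded right inverse of $\kappa$. This contradicts the choice of $N$. Hence $\mathcal S$ is not cohesive, and Theorem 1.4 is proved.

## 8. DISCUSSION.

We close with some remarks on why the examples work, and on their limits.

In the setting of Proposition 2.2 each vector $[f]$ can be cut into the pieces $[\varphi f]$ and $[(1-\varphi)f]$. The pieces depend on the representative $f$, since $\rho G_0$ is not an $\mathcal E$-submodule. The term $(\bar\partial\varphi)f$ in (2.2) removes this dependence, but only in a larger space.

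The sampling in §3 prevents any correction within $Y$ itself. It supplies so many simple eigenvectors that every operator commuting with $T$ is a multiplication. The relation $[\rho1]=0$ then forces the multiplier to be holomorphic. Theorems 1.3 and 1.4 rest on a different gap between vectors and operators: each vector of $Q/N$ lifts to $Q$, but the identity of $Q/N$ does not.

We have not tried to minimize the orders of the two functional calculi in Theorem 1.2(a). Nor do we know whether an operator as in Theorem 1.2 can be hyponormal.

The attributions to the operator theory literature, including that of the question answered by Theorem 1.2, are from memory. From that literature the proofs use only standard facts: Theorem 1.1, the decomposability of generalized scalar operators, and property $(\beta)$ for their restrictions.
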